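\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\sv}{\mathfrak{s}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Crystal operators on Lusztig data: Arbitrary type}
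\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a ``Trail Formula'' for the Kashiwara operators on Lusztig data, valid for every simple Lie algebra and every reduced word of the longest Weyl group element. It extends the type $A$ Crossing Formula of Genz, Koshevoy and Schumann. The formula solves a linear optimization problem over Berenstein--Zelevinsky trails once for a minuscule node, at most twice in the classical types and at most twelve times in general. We show that none of these steps can be omitted, and we extend the formula to symmetrizable Kac--Moody algebras. There are two applications. We prove the conjecture of Zelikson and Genz--Koshevoy--Schumann that the string cone is polar to the set of crystal moves, with a necessary correction of the pairing in the non-simply-laced types. We also compute the Kashiwara operators on string data in all finite types.
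\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $\g$ be a simple Lie algebra over $\C$ with $N$ positive roots. Each reduced word $\ii$ of the longest Weyl group element labels Lusztig's canonical basis \cite{Lu1}, and hence the crystal $B(\infty)$, by vectors in $\N^N$ called $\ii$-Lusztig data. If $\ii$ begins with the letter $a$, the Kashiwara operator $f_a$ increases the first coordinate by one. For any other word, the definition of $f_a$ passes through a long sequence of piecewise linear changes of coordinates and back.

In type $A$, Genz, Koshevoy and Schumann replaced this procedure by their Crossing Formula \cite[Theorem 2.13]{GKS1}. They attach a linear form and a vector to each element of a finite poset of crossings. To apply $f_a$ to $x$, one takes the greatest crossing whose form is maximal at $x$ and adds its vector. In this paper we find the corresponding formula in all types.

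In place of crossings we use a finite set $\Gamma_a$ of trails in the sense of Berenstein and Zelevinsky \cite{BZ2}. A trail $\gamma$ is a sequence of weights, and we order trails by comparing their weights. In Section \ref{sec:poset} we attach to $\gamma$ two explicit vectors $\rr\gamma,\sv\gamma\in\Q^N$. Let $\langle\,,\rangle$ be the scalar product on $\R^N$ weighted by the squared root lengths, and let $m_a$ be the coefficient of $\alpha_a^\vee$ in the highest coroot.

\begin{thmi}[Trail Formula (Theorems \ref{thm:main} and \ref{thm:sharp})]
For $x\in\R^N$, the trails which maximize $\langle\sv\gamma,x\rangle$ have a greatest element $\gamma^x$. Let $0=\tau_0<\dots<\tau_J=1$ be the fractions in $[0,1]$ with denominator at most $m_a$. Starting from an $\ii$-Lusztig datum $x^0$, put
\[
x^j=x^{j-1}+(\tau_j-\tau_{j-1})\,\rr\gamma^{x^{j-1}}.
\]
Then $f_ax^0=x^J$. Another subdivision of $[0,1]$ has this property for all $\ii$ and $x^0$ if and only if it contains every $\tau_j$.
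\end{thmi}

If the fundamental weight $\omega_a$ is minuscule, as it always is in type $A$, then $J=1$ and we get $f_ax=x+\rr\gamma^x$, as in \cite{GKS1}. For every other node there is a word for which this one-step formula fails. The number of steps does not grow with the rank: $J\le2$ in the classical types and $J\le12$ in general. A version of the formula holds for symmetrizable Kac--Moody algebras and arbitrary Weyl group elements, whenever $f_a$ preserves the set of Lusztig data (Theorem \ref{thm:km}).

We also describe the \emph{Reineke vectors} $f_ax-x$ (Theorem \ref{thm:reineke}). Their convex hull is the polytope $P_a=\conv\{\rr\gamma\mid\gamma\in\Gamma_a\}$, and the averages $(f_a^mx-x)/m$ are exactly the rational points of $P_a$. For minuscule $\omega_a$ the Reineke vectors are the vertices of $P_a$. For the other nodes we do not decide which of the remaining lattice points occur.

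Beyond type $A$, direct rules for $f_a$ were known for special words. Reineke \cite{Re} treated words adapted to certain quivers, and Salisbury, Schultze and Tingley \cite{SST} treated simply braided words. For arbitrary words, Berenstein and Zelevinsky \cite[Theorem 3.8]{BZ2} proved $\varepsilon_a(x)=\max_\gamma\langle\sv\gamma,x\rangle$; our result shows that the same linear forms govern the operator itself. Fei \cite{F2} expresses crystal operators for skew-symmetric cluster algebras through generic ranks of morphisms between representations of quivers with potential, and computes them by mutation. The Trail Formula stays in the given coordinates and needs no symmetry of the Cartan matrix. Its input, the set of trails, depends only on $\ii$ and $a$; see \cite{KKN1,KKN2} for algorithms generating trails.

The induction on rhombic tilings in \cite{GKS1} is special to type $A$. We instead let the exponent of $f_a$ vary continuously, as in the theories of geometric and continuous crystals \cite{BK,BBO}. The main step is to show that the velocity of the geometric lifting of this flow is a weighted average of the vectors $\rr\gamma$. A convexity property then selects $\gamma^x$ in the tropical limit, and integrality restricts the times at which the flow can turn.

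In Section \ref{sec:duality} we turn to the duality between crystal moves and string cone inequalities. Zelikson \cite{Ze} discovered it for adapted words of type $A$ and conjectured it for Reineke's words. Genz, Koshevoy and Schumann proved it for all words of type $A$ and conjectured it in general \cite[Section 4.4]{GKS1}. We prove it for all types and words with respect to $\langle\,,\rangle$. In the simply-laced types this is the standard scalar product, and in type $B_2$ we show that the weights cannot be dropped.

In Section \ref{sec:string} we show that exchanging $\rr$ and $\sv$ gives the Kashiwara operators on string data. This extends the main theorem of \cite{GKS2} from type $A$ to all finite types.

\section{Trails and Lusztig data}
\subsection{Notations}
Let $\alpha_i,\omega_i,s_i$ ($i\in I$) be the simple roots, fundamental weights and simple reflections of $\g$. Let $W$ be the Weyl group and $w_0$ its longest element. We fix $a\in I$ and normalize the invariant scalar product on the real span of the roots by $(\alpha_a,\alpha_a)=2$. We put
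\[
d_i=\tfrac12(\alpha_i,\alpha_i),\qquad \beta^\vee=2\beta/(\beta,\beta),\qquad \omega_i^\vee=\omega_i/d_i .
\]
Thus $\alpha_a^\vee=\alpha_a$ and $\omega_a^\vee=\omega_a$. We write $\mu\le\nu$ if $(\nu-\mu,\omega_i^\vee)\ge0$ for all $i$, and we set
\[
m_a=\max\{(\omega_a,\beta^\vee)\mid\beta\text{ a root}\}.
\]
Then $1\le m_a\le6$, with $m_a=1$ exactly when $\omega_a$ is minuscule.

Throughout, $\ii=(i_1,\dots,i_N)$ is an arbitrary reduced word for $w_0$, and $\jj$ is a reduced word for $w_0$ with first letter $a$. We write
\[
w_k=s_{i_1}\cdots s_{i_k},\qquad\beta_k=w_{k-1}\alpha_{i_k},\qquad
\langle x,z\rangle=\sum_{k=1}^Nd_{i_k}x_kz_k\quad(x,z\in\R^N).
\]

\subsection{Lusztig's parametrization}
Let $b_\ii:\N^N\to B(\infty)$ be the bijection given by the PBW basis attached to $\ii$. We call $x$ the \emph{$\ii$-Lusztig datum} of $b_\ii(x)$; this element has weight $-\sum_kx_k\beta_k$. With $\ee=(1,0,\dots,0)$ we have
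\begin{equation}\label{eq:first}
f_ab_\jj(y)=b_\jj(y+\ee),\qquad\varepsilon_a(b_\jj(y))=y_1
\end{equation}
(see \cite[Propositions 3.3 and 3.6]{BZ2}). We transport $f_a$, $e_a$ and $\varepsilon_a$ to $\N^N$ by $b_\ii$.

\subsection{Geometric liftings}
Let $\g^\vee$ be the Langlands dual Lie algebra. Its Cartan subalgebra is the complex span of the $\alpha_i$, and its Chevalley generators satisfy $[E_i,F_i]=\alpha_i$ and $[h,E_i]=(h,\alpha_i^\vee)E_i$. Let $G$ be the simply connected group with Lie algebra $\g^\vee$. Let $U$ and $U_-$ be the maximal unipotent subgroups given by the $E_i$ and by the $F_i$, and let $B_-\supset U_-$ be the Borel subgroup. For a reduced word $\kk=(k_1,\dots,k_m)$ of $w\in W$ and $t\in(\C^*)^m$ we have
\[
u_\kk(t):=\exp(t_1E_{k_1})\cdots\exp(t_mE_{k_m})\in B_-wB_-.
\]

The tropicalization of a subtraction-free rational function $Q$ is obtained by replacing $+,\times,\div$ by $\min,+,-$. It satisfies
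\begin{equation}\label{eq:limit}
[Q]_\trop(y)=\lim_{L\to\infty}-\frac1L\log Q(e^{-Ly_1},\dots,e^{-Ly_N})\quad\text{uniformly on }\R^N.
\end{equation}
If $Q$ is also a Laurent polynomial, then $[Q]_\trop$ is the minimum of the linear forms given by its exponents. This follows from \eqref{eq:limit} for generic $y$, and by continuity for all $y$.

\begin{thm}[Lusztig; Berenstein--Zelevinsky {\cite[Sections 4 and 5]{BZ2}}]\label{thm:lift}
The maps $u_\ii$ and $u_\jj$ are birational onto $U$. The map $\Phi=u_\ii^{-1}\circ u_\jj$ and its inverse are subtraction-free, and $\phi=[\Phi]_\trop$ satisfies $b_\jj=b_\ii\circ\phi$.
\end{thm}

Thus $\phi$ is a homeomorphism of $\R^N$ with $\phi(\Z^N)=\Z^N$. Moreover $\R^N$ is a finite union of closed $N$-dimensional polyhedral cones, on each of which $\phi$ is given by an integer matrix. We call them \emph{cones of linearity}. For $\tau\in\R$ and $x\in\R^N$ we define
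\[
f_a^\tau x=\phi\big(\phi^{-1}(x)+\tau\ee\big).
\]
This is a continuous action of $\R$. For $x\in\N^N$, \eqref{eq:first} gives $f_a^1x=f_ax$, and $f_a^{-1}x=e_ax$ if $\varepsilon_a(x)>0$.

\subsection{Trails}
Let $V(\lambda)$ be the simple $\g^\vee$-module with dominant highest weight $\lambda$ and highest weight vector $v_\lambda$. Let $\xi_\lambda$ be the linear form with $\xi_\lambda(v_\lambda)=1$ which vanishes on the other weight spaces. Since $\xi_\lambda$ is an eigenvector of $B_-$, for $g\in B_-wB_-$ we have:
\begin{equation}\label{eq:support}
\xi_\lambda\circ g\text{ is nonzero on }V(\lambda)_{w^{-1}\lambda}\text{ and vanishes on }V(\lambda)_\mu\text{ unless }\mu\ge w^{-1}\lambda.
\end{equation}

\begin{defi}[{\cite[Definition 2.1]{BZ2}}]
A \emph{$\kk$-trail} from $\mu$ to $\nu$ in $V(\lambda)$ is a sequence of weights $\gamma=(\mu=\gamma_0,\dots,\gamma_m=\nu)$ such that $\gamma_{l-1}-\gamma_l=c_l\alpha_{k_l}^\vee$ with $c_l\in\N$, and $E_{k_1}^{c_1}\cdots E_{k_m}^{c_m}$ is nonzero on $V(\lambda)_\nu$. We write $c(\gamma)=(c_1,\dots,c_m)$.
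\end{defi}

We recall a standard fact together with its proof.

\begin{lem}\label{lem:unique}
Let $\kk$ be a reduced word for $w$. The weights $\lambda_l=s_{k_l}\cdots s_{k_1}\lambda$ form the only $\kk$-trail from $\lambda$ to $w^{-1}\lambda$ in $V(\lambda)$. Its exponents are $c_l=(\lambda_{l-1},\alpha_{k_l})$.
\end{lem}
\begin{proof}
The weights $\lambda_{l-1}$ and $\lambda_l$ are the top and the bottom of an $\alpha_{k_l}^\vee$-string, so $(\lambda_l)$ is a trail. For any trail $\gamma$ from $\lambda$ to $w^{-1}\lambda$, the form $\xi_\lambda\circ u_{(k_1,\dots,k_l)}(t)$ is nonzero on $V(\lambda)_{\gamma_l}$ for generic $t$. Hence $\gamma_l\ge\lambda_l$ for all $l$, by \eqref{eq:support}. If $\gamma_l=\lambda_l$, then $\gamma_{l-1}$ lies on the string with top $\lambda_{l-1}$, and so $\gamma_{l-1}=\lambda_{l-1}$. We conclude by descending induction.
\end{proof}

\section{Trail Formula}
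Section \ref{sec:poset} introduces the poset and the vectors which enter the formula. Section \ref{sec:prep} contains two results on the transition map, from which we derive the formula in Section \ref{sec:formula}. We then treat its sharpness, the Reineke vectors, the dual operators and the Kac--Moody case.

\subsection{Poset of $a$-trails}\label{sec:poset}
An \emph{$a$-trail} is an $\ii$-trail from $s_a\omega_a$ to $w_0\omega_a$ in the $\g^\vee$-module $V(\omega_a)$. We order the finite set $\Gamma_a$ of $a$-trails by
\[
\gamma\preceq\gamma'\quad:\Longleftrightarrow\quad\gamma_k\ge\gamma'_k\text{ for all }k.
\]
For $\gamma\in\Gamma_a$ we define $\rr\gamma,\sv\gamma\in\Q^N$ by
\begin{equation}\label{eq:rs}
(\rr\gamma)_k=-\tfrac12(\gamma_{k-1}+\gamma_k,\alpha_{i_k}^\vee),\qquad
(\sv\gamma)_k=(\omega_a,\beta_k^\vee)-\tfrac12(\gamma_{k-1}-\gamma_k,\alpha_{i_k}^\vee).
\end{equation}
For $x\in\R^N$, let $\Gamma_a(x)$ be the set of $a$-trails which maximize
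\[
\langle\sv\gamma,x\rangle=\sum_k\big((\omega_a,\beta_k)-c_k(\gamma)\big)x_k .
\]
Equivalently, these trails minimize $\sum_kc_k(\gamma)x_k$. Since $\sum_kc_k(\gamma)$ does not depend on $\gamma$, we have
\begin{equation}\label{eq:shift}
\Gamma_a\big(x+(1,\dots,1)\big)=\Gamma_a(x).
\end{equation}

\begin{lem}\label{lem:sums}
For $\gamma\in\Gamma_a$ and $0\le k\le N$ we have
\[
\sum_{l\le k}(\rr\gamma)_l\,\beta_l=w_k\gamma_k-s_a\omega_a,\qquad
\sum_{l>k}(\sv\gamma)_l\,\alpha_{i_l}=w_k^{-1}\omega_a-\gamma_k.
\]
\end{lem}
\begin{proof}
As $\gamma_{l-1}-\gamma_l$ is a multiple of $\alpha_{i_l}$, we have $s_{i_l}\gamma_l-\gamma_{l-1}=(\rr\gamma)_l\alpha_{i_l}$. Applying $w_{l-1}$ and summing over $l\le k$ gives the first identity. For the second, sum
$(\sv\gamma)_l\alpha_{i_l}=(w_{l-1}^{-1}\omega_a-w_l^{-1}\omega_a)-(\gamma_{l-1}-\gamma_l)$ over $l>k$.
\end{proof}

By \eqref{eq:rs} and Lemma \ref{lem:sums}, the maps $\rr$ and $\sv$ extend to affine isomorphisms from $\conv\Gamma_a$ onto the polytopes $P_a=\conv(\rr\Gamma_a)$ and $Q_a=\conv(\sv\Gamma_a)$.

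\begin{defi}
A \emph{Reineke $a$-trail} is a vertex of $\conv\Gamma_a$. We write $\mathcal R_a$ for the set of these trails.
\end{defi}

For $\gamma\in\mathcal R_a$, the set $C_\gamma=\{x\mid\Gamma_a(x)=\{\gamma\}\}$ is the open normal cone of $Q_a$ at $\sv\gamma$. Its closure is $\{x\mid\gamma\in\Gamma_a(x)\}$, and the union of the $C_\gamma$ is dense in $\R^N$.

The order can be read off from the linear forms
\[
M_{k,i}(x)=-\sum_{l\le k}(\beta_l,w_k\omega_i^\vee)\,x_l\qquad(1\le k\le N,\ i\in I).
\]
Indeed, Lemma \ref{lem:sums} gives $M_{k,i}(\rr\gamma)=(s_a\omega_a,w_k\omega_i^\vee)-(\gamma_k,\omega_i^\vee)$. Hence
\begin{equation}\label{eq:order}
\gamma\preceq\gamma'\iff M_{k,i}(\rr\gamma)\le M_{k,i}(\rr\gamma')\text{ for all }k,i.
\end{equation}

\begin{ex}\label{ex:run}
Let $\g$ be of type $B_2$ with $\alpha_1$ short, and take $\ii=(1,2,1,2)$ and $a=2$. Then $d_1=\frac12$, $d_2=1$ and $m_2=2$. The module $V(\omega_2)$ has dimension four. There are three trails $\gamma^{(1)}\prec\gamma^{(2)}\prec\gamma^{(3)}$:
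\[
\begin{array}{c|c|c|c}
\gamma&c(\gamma)&\rr\gamma&\langle\sv\gamma,x\rangle\\\hline
\gamma^{(1)}&(0,0,1,1)&(-2,1,0,0)&x_2\\
\gamma^{(2)}&(1,0,0,1)&(0,-1,2,0)&-x_1+x_2+x_3\\
\gamma^{(3)}&(1,1,0,0)&(0,0,0,1)&-x_1+x_3+x_4
\end{array}
\]
\end{ex}

\subsection{Derivative and convexity of the transition map}\label{sec:prep}
Fix a nonzero vector $v\in V(\omega_a)$ of weight $w_0\omega_a$, and put $\xi^+=\xi_{\omega_a}$ and $\xi=\xi^+\circ E_a$. The form $\xi$ is supported on the one-dimensional weight space of weight $s_a\omega_a$. It satisfies $\xi\circ E_a=0$ and $\xi\circ F_a=\xi^+$. Expanding the exponentials gives
\[
D(t):=\xi(u_\ii(t)v)=\sum_{\gamma\in\Gamma_a}n_\gamma t^{c(\gamma)}\qquad\text{with all }n_\gamma\ne0.
\]

\begin{prop}\label{prop:field}
For $p\in\R_{>0}^N$ and $t=\Phi(p)$ we have $D(t)\ne0$ and
\[
p_1\frac{\partial\log t_k}{\partial p_1}=\frac{D_k(t)}{D(t)},\qquad\text{where }
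D_k(t)=\sum_{\gamma\in\Gamma_a}n_\gamma t^{c(\gamma)}(\rr\gamma)_k .
\]
\end{prop}
\begin{proof}
Let $u=u_\ii(t)=u_\jj(p)=\exp(p_1E_a)u'$, so that $u'\in B_-s_aw_0B_-$. Then $\xi\circ u=\xi\circ u'$ and $\xi^+\circ u=\xi^+\circ u'+p_1\,\xi\circ u'$. By \eqref{eq:support} we have $\xi^+(u'v)=0$ and $\xi^+(uv)\neq0$. Therefore
\begin{equation}\label{eq:p1}
\xi^+(uv)=p_1D(t)\ne0.
\end{equation}

Write $X=X^-+X^0+X^+$ for the triangular decomposition of $X\in\g^\vee$. For $g=\exp(sE_i)$ and $Z=\Ad(g)X$ we claim that
\begin{equation}\label{eq:sl2}
Z^+-\Ad(g)(X^+)=-\tfrac12(Z^0+X^0,\alpha_i^\vee)\,sE_i.
\end{equation}
Both sides are linear in $X$. They vanish if $X$ lies in the sum of the positive root spaces, or in the sum of the negative root spaces other than $\C F_i$, because both sums are stable under $\Ad(g)$. If $X=X^0$, then $Z=X-s(X,\alpha_i^\vee)E_i$. If $X=F_i$, then $Z=F_i+s\alpha_i-s^2E_i$. In both cases \eqref{eq:sl2} holds.

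Let $\kappa$ be the invariant form on $\g^\vee$ which extends $(\,,)$; it satisfies $\kappa(E_a,F_a)=1$. Put $g_k=\exp(t_kE_{i_k})$ and $u_k=g_1\cdots g_k$. For $0\le k\le N$ define $X_k\in\g^\vee$ by
\[
\kappa(X_k,Y)=\xi(g_1\cdots g_k\,Y\,g_{k+1}\cdots g_N\,v)\qquad\text{for all }Y\in\g^\vee.
\]
The invariance of $\kappa$ gives $X_{k-1}=\Ad(g_k)X_k$. Taking $Y$ in the Cartan subalgebra gives $X_k^0=\sum_\gamma n_\gamma t^{c(\gamma)}\gamma_k$. By \eqref{eq:rs}, equation \eqref{eq:sl2} now reads
\[
X_{k-1}^+-\Ad(g_k)(X_k^+)=D_k(t)\,t_kE_{i_k}.
\]
We apply $\Ad(u_{k-1})$ and sum over $k$ to obtain
\begin{equation}\label{eq:tele}
X_0^+-\Ad(u)(X_N^+)=\sum_kD_k(t)\,t_k\Ad(u_{k-1})E_{i_k}.
\end{equation}

The component $X_k^+$ is determined by the values $\kappa(X_k,Y)$ on negative root vectors $Y$. These annihilate $v$, so $X_N^+=0$. Moreover $\xi\circ Y=0$ unless $Y\in\C F_a$, since $\omega_a$ is the only weight above $s_a\omega_a$. Hence $X_0^+=\xi^+(uv)E_a$. By \eqref{eq:p1}, the left side of \eqref{eq:tele} is $p_1D(t)E_a$. On the other hand, the chain rule gives
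\[
E_a=\frac{\partial u}{\partial p_1}u^{-1}=\sum_k\frac{\partial t_k}{\partial p_1}\Ad(u_{k-1})E_{i_k}.
\]
As $u_\ii$ is birational, the vectors $\Ad(u_{k-1})E_{i_k}$ are linearly independent for generic $t$. Comparing coefficients proves the formula for generic $p$, and continuity proves it for all $p$.
\end{proof}

The next statement is a consequence of the Chamber Ansatz of \cite{BFZ,BZ1}. We give a direct proof in our conventions.

\begin{lem}\label{lem:convex}
The functions $M_{k,i}\circ\phi$ are convex on $\R^N$.
\end{lem}
\begin{proof}
For $p\in(\C^*)^N$ there is a unique $u_-\in U_-$ with $u=u_\jj(p)\in u_-w_0B_-$, and it depends regularly on $p$. Now let $p$ be positive, let $t=\Phi(p)$, and define $u_k$ as above. Choose a representative $\bar w_k\in G$ of $w_k$. Both $g=u_k$ and $g=u_-\bar w_k$ satisfy
\[
g\in B_-w_kB_-,\qquad g^{-1}u\in B_-w_k^{-1}w_0B_-.
\]
The lengths of $w_k$ and $w_k^{-1}w_0$ add up to $N$, so these conditions determine $gB_-$. Thus $u_k\in u_-\bar w_kB_-$. For $\lambda=\omega_i^\vee$ it follows that
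\[
\xi_\lambda\circ u_k^{-1}=\chi\cdot\xi_\lambda\circ\bar w_k^{-1}u_-^{-1}\qquad\text{for a scalar }\chi.
\]

We evaluate this identity at $\bar w_kv_\lambda$ and apply Lemma \ref{lem:unique} to the word $(i_k,\dots,i_1)$. This gives
\[
\chi=\xi_\lambda(u_k^{-1}\bar w_kv_\lambda)=C\prod_{l\le k}t_l^{-(\beta_l,w_k\lambda)}
\]
with a constant $C\ne0$. Evaluating at $v_\lambda$ gives $\chi^{-1}=\xi_\lambda(\bar w_k^{-1}u_-^{-1}v_\lambda)$. So the subtraction-free function $\prod_{l\le k}t_l^{(\beta_l,w_k\lambda)}$ is a Laurent polynomial in $p$. Its tropicalization $-M_{k,i}\circ\phi$ is therefore a minimum of linear forms.
\end{proof}

\subsection{Trail Formula}\label{sec:formula}
We first compute the one-sided velocities of the flow $f_a^\tau$.

\begin{prop}\label{prop:flow}
For $x\in\R^N$, the set $\Gamma_a(x)$ has a greatest element $\gamma^x$ and a least element $\gamma_x$. Both lie in $\mathcal R_a$. For all sufficiently small $\tau\ge0$ we have
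\[
f_a^\tau x=x+\tau\,\rr\gamma^x,\qquad f_a^{-\tau}x=x-\tau\,\rr\gamma_x.
\]
\end{prop}
\begin{proof}
Let $y=\phi^{-1}(x)$.

\underline{First step:} Assume that $x\in C_\gamma$. Choose $\delta>0$ with $f_a^\tau x\in C_\gamma$ for $|\tau|\le\delta$. With logarithms and exponentials taken coordinatewise, put
\[
t_L(\tau)=\Phi\big(e^{-L(y+\tau\ee)}\big),\qquad x_L(\tau)=-\tfrac1L\log t_L(\tau).
\]
By \eqref{eq:limit}, $x_L(\tau)\to f_a^\tau x$ uniformly as $L\to\infty$. For large $L$ and $|\tau|\le\delta$, the points $x_L(\tau)$ thus lie in a fixed compact subset of $C_\gamma$. Hence $t_L(\tau)^{c(\gamma')-c(\gamma)}\to0$ uniformly for every trail $\gamma'\ne\gamma$. By Proposition \ref{prop:field}, the $k$-th coordinate of $dx_L/d\tau$ is $(D_k/D)(t_L(\tau))$, which therefore tends uniformly to $(\rr\gamma)_k$. Integrating, we find $f_a^\tau x=x+\tau\rr\gamma$ for $|\tau|\le\delta$.

\underline{Second step:} Let $x$ be arbitrary. Some cone of linearity $K$ contains $y+\tau\ee$ for all small $\tau\ge0$. Let $A$ be the matrix of $\phi$ on $K$, and let $K^\circ$ be the interior of $K$. If $C_\gamma$ meets the open set $\phi(K^\circ)$, then $\rr\gamma=A\ee$ by the first step. Since $\rr$ is injective, this happens for exactly one $\gamma=\gamma^+\in\mathcal R_a$. By density, $\phi(K)$ lies in the closure of $C_{\gamma^+}$. So $\gamma^+\in\Gamma_a(x)$, and $f_a^\tau x=x+\tau\rr\gamma^+$ for small $\tau\ge0$. In the same way we find $\gamma^-\in\mathcal R_a\cap\Gamma_a(x)$ with $f_a^\tau x=x+\tau\rr\gamma^-$ for small $\tau\le0$.

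\underline{Third step:} Let $\gamma\in\mathcal R_a\cap\Gamma_a(x)$ and $M=M_{k,i}$. For $x'\in C_\gamma$, the function $\tau\mapsto M(f_a^\tau x')$ is convex by Lemma \ref{lem:convex}. By the first step its slope at $0$ is $M(\rr\gamma)$. Hence
\[
M(f_a^\tau x')-M(x')\ge\tau M(\rr\gamma)\qquad\text{for all }\tau\in\R.
\]
Since $x$ lies in the closure of $C_\gamma$, this also holds for $x'=x$. Taking small $\tau$ of either sign gives
\[
M(\rr\gamma^-)\le M(\rr\gamma)\le M(\rr\gamma^+).
\]
Every trail in $\Gamma_a(x)$ is a convex combination of trails in $\mathcal R_a\cap\Gamma_a(x)$, so it satisfies the same inequalities. By \eqref{eq:order}, $\gamma^+$ is the greatest and $\gamma^-$ the least element of $\Gamma_a(x)$.
\end{proof}

For a subdivision $T=\{0=\tau_0<\dots<\tau_J=1\}$ and $x\in\R^N$ we define
\[
x^0=x,\qquad x^j=x^{j-1}+(\tau_j-\tau_{j-1})\,\rr\gamma^{x^{j-1}},\qquad\Theta_T^+(x)=x^J.
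\]
We define $\Theta_T^-(x)$ in the same way, with $-\rr\gamma_{x^{j-1}}$ in place of $\rr\gamma^{x^{j-1}}$. Let $\mathcal F_a$ be the set of fractions in $[0,1]$ with denominator at most $m_a$. For $m_a=1,\dots,6$ it divides $[0,1]$ into $1,2,4,6,10,12$ intervals, respectively.

\begin{thm}[Trail Formula]\label{thm:main}
Let $T\supseteq\mathcal F_a$ be a subdivision. Then $f_a^{\pm1}=\Theta_T^\pm$ on $\Z^N$. In particular, for every $\ii$-Lusztig datum $x$ we have
\[
f_ax=\Theta_T^+(x),\qquad\text{and}\qquad e_ax=\Theta_T^-(x)\ \text{ if }\varepsilon_a(x)>0.
\]
\end{thm}
\begin{proof}
Let $x\in\Z^N$, so that $y=\phi^{-1}(x)\in\Z^N$. By Proposition \ref{prop:flow}, it suffices to show that the piecewise linear path $\tau\mapsto f_a^\tau x$ changes its velocity only at rational times with denominator at most $m_a$.

Suppose that the velocity changes from $\rr\gamma^-$ to $\rr\gamma^+$ at time $\sigma$. Just before and just after $\sigma$ the path is given by $A^\pm(y+\tau\ee)$, with integer matrices $A^\pm$. Thus the vectors $\rr\gamma^\pm=A^\pm\ee$ are integral, and continuity at $\sigma$ gives
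\[
\sigma\,(\rr\gamma^+-\rr\gamma^-)=(A^--A^+)y\in\Z^N.
\]
Let $k$ be minimal with $\gamma_k^+\ne\gamma_k^-$. Then $\gamma_k^--\gamma_k^+$ is a nonzero multiple of $\alpha_{i_k}$. So
\[
q:=(\rr\gamma^+-\rr\gamma^-)_k=\tfrac12(\gamma_k^--\gamma_k^+,\alpha_{i_k}^\vee)
\]
is a nonzero integer, and $q\sigma\in\Z$. The weights $\gamma_k^\pm$ lie in $\conv(W\omega_a)$, so $|(\gamma_k^\pm,\alpha_{i_k}^\vee)|\le m_a$. Hence $|q|\le m_a$.
\end{proof}

\begin{ex}
In Example \ref{ex:run} we have $\mathcal F_2=\{0,\frac12,1\}$. At $x=(1,0,0,0)$ the three forms take the values $0,-1,-1$, so $x^1=x+\frac12\rr\gamma^{(1)}=(0,\frac12,0,0)$. At $x^1$ they take the values $\frac12,\frac12,0$. Hence
\[
f_2x=x^1+\tfrac12\rr\gamma^{(2)}=(0,0,1,0).
\]
\end{ex}

\begin{rem}
By Lemma \ref{lem:convex} and \eqref{eq:order}, the trails met along the path $f_a^\tau x$ form an increasing chain. The integrality condition at the turning points resembles the one in Littelmann's definition of Lakshmibai--Seshadri paths \cite{Li}. The existence of greatest and least maximizers has a known counterpart for Newton polytopes of modules, see \cite{F1}.
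\end{rem}

\subsection{Minimality of the subdivision}
A single word forces all points of $\mathcal F_a$.

\begin{thm}\label{thm:sharp}
For every $a\in I$ there is a reduced word $\ii$ for $w_0$ such that $f_a=\Theta_T^+$ holds on $\N^N$ only if $T\supseteq\mathcal F_a$. If $\omega_a$ is not minuscule, there is moreover an $\ii$-Lusztig datum $x$ with $f_ax-x\ne\rr\gamma$ for all $\gamma\in\Gamma_a(x)$.
\end{thm}
\begin{proof}
We may assume $m_a\ge2$. Colour the Dynkin diagram properly with two colours. Enumerate $I=\{i_1,\dots,i_n\}$ one colour after the other, with $i_n=a$, and set $i_{j+n}=i_j$. Then $\ii=(i_1,\dots,i_N)$ is a reduced word for $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bo}.

Let $0<q'<q\le m_a$ be integers. The highest coroot is built up by adding one simple coroot at a time within the set of coroots. So there is an index $l$ with $(\omega_a,\beta_l^\vee)=q$. We have $l>n$, because $w_{j-1}\omega_a=\omega_a$ for $j\le n$. Put
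\[
k=l-n,\qquad i=i_k=i_l,\qquad\mu=w_{l-1}^{-1}\omega_a,\qquad\text{so that }(\mu,\alpha_i^\vee)=q.
\]

We determine the set $\Gamma'$ of $a$-trails with $c_j=0$ for $k<j<l$. Delete these positions and merge the positions $k$ and $l$. This turns an element of $\Gamma'$ into a trail from $s_a\omega_a$ to $w_0\omega_a$ for the word
\[
(i_1,\dots,i_k,i_{l+1},\dots,i_N)=(i_{n+1},\dots,i_N).
\]
Preceded by $n$ copies of $\omega_a$, such a trail becomes an $\ii$-trail from $\omega_a$ to $w_0\omega_a$. By Lemma \ref{lem:unique} there is exactly one, namely $(w_j^{-1}\omega_a)_{n\le j\le N}$. Its $k$-th exponent can be split arbitrarily into $c_k+c_l$. Consequently $\Gamma'$ is a chain whose members differ only in the weight $\gamma_k=\dots=\gamma_{l-1}$. This weight runs through the string from $\gamma_{k-1}=\mu$ to $\gamma_l=s_i\mu$. The least member $\gamma^-$ has $\gamma^-_k=\mu$, and the greatest member $\gamma^+$ has $\gamma^+_k=s_i\mu$. By \eqref{eq:rs},
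\begin{equation}\label{eq:speed}
(\rr\gamma^-)_k=-q,\quad(\rr\gamma^-)_l=0,\qquad(\rr\gamma^+)_k=0,\quad(\rr\gamma^+)_l=q.
\end{equation}

Define $x\in\N^N$ by $x_k=q'$, $x_j=L$ for $k<j<l$, and $x_j=0$ otherwise. The recursion for $\Theta_T^+(x)$ stays in $x+\conv(\{0\}\cup P_a)$. If $L$ is large, every $z$ in this set has $\Gamma_a(z)\subseteq\Gamma'$. On $\Gamma'$, the sum $\sum_jc_jz_j$ equals $c_k(z_k-z_l)$ plus a term independent of the trail. Hence $\Gamma_a(z)=\{\gamma^-\}$ if $z_k>z_l$, and $\gamma^z=\gamma^+$ otherwise. By \eqref{eq:speed} we get $x_k^j-x_l^j=q'-q\tau_j$, and therefore
\[
\Theta_T^+(x)=x+\sigma\,\rr\gamma^-+(1-\sigma)\,\rr\gamma^+,\qquad\sigma=\min\{\tau\in T\mid\tau\ge q'/q\}.
\]
Theorem \ref{thm:main}, applied to $\mathcal F_a$, shows that $f_ax$ is given by the same expression with $\sigma=q'/q$. Thus $\Theta_T^+(x)=f_ax$ only if $q'/q\in T$. Finally, $\Gamma_a(x)=\{\gamma^-\}$ and $f_ax-x\ne\rr\gamma^-$.
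\end{proof}

\subsection{Reineke vectors}
Following \cite{GKS1}, we call the elements of $\mathbf R_a=\{f_ax-x\mid x\in\N^N\}$ \emph{Reineke vectors}.

\begin{thm}\label{thm:reineke}
\begin{enumerate}
\item We have $\rr\mathcal R_a\subseteq\mathbf R_a\subseteq P_a\cap\Z^N$. In particular $\conv\mathbf R_a=P_a$.
\item If $\omega_a$ is minuscule, both inclusions are equalities. In this case $\mathcal R_a$ consists of the sequences $(s_a\omega_a=\gamma_0,\dots,\gamma_N=w_0\omega_a)$ such that, for each $k$, either $\gamma_k=\gamma_{k-1}$ or $\gamma_k=s_{i_k}\gamma_{k-1}<\gamma_{k-1}$.
\item We have $\{(f_a^mx-x)/m\mid x\in\N^N,\ m\in\Z_{>0}\}=P_a\cap\Q^N$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The second inclusion follows from Theorem \ref{thm:main}. For $\gamma\in\mathcal R_a$, the open cone $C_\gamma$ contains a point $x\in\N^N$, by \eqref{eq:shift}. Replacing $x$ by a large multiple, we may assume that $C_\gamma$ contains the segment from $x$ to $x+\rr\gamma$. Then $f_ax=x+\rr\gamma$.

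(2) A sequence as in the statement is a trail, by the representation theory of $\mathfrak{sl}_2$. It is a Reineke trail because its entries are vertices of $\conv(W\omega_a)$. Conversely, write $r\in P_a\cap\Z^N$ as a convex combination $\sum\theta_\gamma\rr\gamma$, and put $\mu_k=\sum\theta_\gamma\gamma_k$. By Lemma \ref{lem:sums}, $\mu_k$ is congruent to $\omega_a$ modulo the root lattice of $\g$. It also lies in $\conv(W\omega_a)$. Since $\omega_a$ is minuscule, $\mu_k\in W\omega_a$. Hence $\gamma_k=\mu_k$ for all $k$ whenever $\theta_\gamma>0$. So $r=\rr\gamma$ for a trail $\gamma$ whose weights all have the same length. Such a trail has the stated form.

(3) By Proposition \ref{prop:flow}, the continuous map
\[
\rho(x)=f_a^1x-x=\int_0^1\rr\gamma^{f_a^\tau x}\,d\tau
\]
takes $\R^N$ into $P_a$. This gives the inclusion from left to right.

For the converse, let $\tilde\rho(x)=\int_0^1\sv\gamma^{f_a^\tau x}d\tau$ be the point of $Q_a$ corresponding to $\rho(x)$. The vectors $f_a^\tau x-x$ with $0\le\tau\le1$ are uniformly bounded. So there is a constant $C$ with
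\[
\langle\tilde\rho(x),x\rangle\ge\max_\gamma\langle\sv\gamma,x\rangle-C\qquad\text{for all }x.
\]
Let $s$ be a relatively interior point of $Q_a$, and let $H$ be the span of $Q_a-s$. For some $\delta>0$ we get $\langle\tilde\rho(x)-s,x\rangle\ge\delta|x|-C$ on $H$. Thus the vector field $\tilde\rho-s$ on $H$ points outward along a large sphere, and it has a zero by Brouwer's theorem. So the image of $\rho$ contains the relative interior of $P_a$.

The map $\rho$ is rational affine on each of finitely many closed rational polyhedra covering $\R^N$. Its image is therefore closed, hence equal to $P_a$, and every $r\in P_a\cap\Q^N$ is $\rho(x)$ for some $x\in\Q^N$. Choose an integer $m>0$ with $x'=mx\in\Z^N$. As $\phi$ is positively homogeneous, $f_a^mx'=mf_a^1x=x'+mr$. By \eqref{eq:shift} and Theorem \ref{thm:main}, this equality persists when we add $(1,\dots,1)$ to $x'$. So we may take $x'\in\N^N$.
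\end{proof}

\begin{rem}
In type $A$ the Reineke crossings of \cite{GKS1} also index $\mathbf R_a$. By Theorem \ref{thm:reineke}(2) they correspond to the Reineke trails, with the same vectors $\rr\gamma$.
\end{rem}

\subsection{Dual Trail Formula}
Let $f_a^*$ be the conjugate of $f_a$ by the Kashiwara involution. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$, and put $\ii'=(i_N^*,\dots,i_1^*)$ and $x^{\op}=(x_N,\dots,x_1)$. By \cite[Proposition 3.3(iii)]{BZ2}, the involution sends $b_\ii(x)$ to $b_{\ii'}(x^{\op})$. Theorem \ref{thm:main} thus gives
\begin{equation}\label{eq:dual}
f_a^*x=\big(\Theta_{\mathcal F_a}^+(x^{\op})\big)^{\op},
\end{equation}
where $\Theta^+_{\mathcal F_a}$ is formed with the $a$-trails of the word $\ii'$.

\subsection{Kac--Moody algebras}
In this subsection only, $\g$ is a symmetrizable Kac--Moody algebra and $\ii$ is a reduced word for an element $w\in W$ of length $N$. The PBW monomials define an injection $b_\ii:\N^N\to B(\infty)$ whose image $B(w)$ depends only on $w$. Equation \eqref{eq:first} holds for words beginning with $a$, and a braid move changes Lusztig data by the transition map of the corresponding rank two algebra of finite type (see \cite{Sa}, \cite[Section 8]{Lu2}, \cite[Section 4]{Ki}).

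If $f_a$ preserves $B(w)$, then $\alpha_a$ is one of the $\beta_k$, that is, $s_aw<w$. Conversely, if $s_aw<w$, then $w$ has a reduced word $\jj$ beginning with $a$, and $f_a$ preserves $B(w)$. In this case let $\Gamma_a$ be the set of $\ii$-trails from $s_a\omega_a$ to $w^{-1}\omega_a$ in the integrable $\g^\vee$-module $V(\omega_a)$. Let $m_a$ be any positive integer which bounds the finitely many numbers $|(\gamma_k,\alpha_{i_k}^\vee)|$.

\begin{thm}\label{thm:km}
If $s_aw<w$, then Proposition \ref{prop:flow}, Theorem \ref{thm:main} and parts (1) and (3) of Theorem \ref{thm:reineke} hold with these definitions.
\end{thm}
\begin{proof}
Let $G$ be the minimal Kac--Moody group of $\g^\vee$, let $\kappa$ be a standard invariant form, normalized as before, and replace $w_0\omega_a$ by $w^{-1}\omega_a$ and $w_0$ by $w$. The Bruhat decomposition, \eqref{eq:support} and Lemmas \ref{lem:unique} and \ref{lem:sums} are unchanged. Apart from the bound on $(\gamma_k,\alpha_{i_k}^\vee)$, which now holds by definition, the proofs used finite type in four places.

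First, Theorem \ref{thm:lift}. We define $\Phi$ by composing the rank two maps along a sequence of braid moves from $\jj$ to $\ii$. By the rank two case, $\Phi^{\pm1}$ is subtraction-free and $b_\jj=b_\ii\circ\phi$. Each move preserves the element $u$ and the $\g^\vee$-valued form $du\,u^{-1}=\sum_k\Ad(u_{k-1})E_{i_k}\,dt_k$. This justifies the chain rule in Proposition \ref{prop:field}.

Second, the linear independence of the vectors $\Ad(u_{k-1})E_{i_k}$ and the regularity of $u_-$. For each reduced word $\kk$ of $w$, the map $t\mapsto u_\kk(t)B_-$ is the restriction of the Bott--Samelson resolution to an open torus. It is therefore a birational morphism to the Schubert cell $B_-wB_-/B_-\cong U_-\cap wUw^{-1}$ (see \cite[Chapter 7]{Ku}). This gives both facts, with $u_-$ taken in the latter finite-dimensional group.

Third, the existence of $X_k$. By integrability, $\xi\circ u_k$ and $g_{k+1}\cdots g_Nv$ have finitely many weight components. So the linear form defining $X_k$ vanishes on almost all root spaces, and $X_k\in\g^\vee$ exists.

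Fourth, the equality $X_N^+=0$. We have $\xi\circ u=\partial(\xi^+\circ u)/\partial p_1$. By \eqref{eq:support} this form vanishes on all weights below $w^{-1}\omega_a$. Hence $\xi(uYv)=0$ for every negative root vector $Y$.
\end{proof}

\section{Application 1: Duality between crystal moves and string cones}\label{sec:duality}
We return to finite type. The \emph{$\ii$-string datum} of $b\in B(\infty)$ is the vector $z\in\N^N$ with $z_k=\varepsilon_{i_k}(e_{i_{k-1}}^{z_{k-1}}\cdots e_{i_1}^{z_1}b)$. By \cite[Proposition 3.5 and Theorem 3.10]{BZ2}, the string data are the lattice points of the \emph{string cone} $\mathbb S_\ii\subset\R^N$ defined by
\begin{equation}\label{eq:cone}
\sum_k(\pi_{k-1}+\pi_k,\alpha_{i_k})\,z_k\ge0.
\end{equation}
Here $a$ runs through $I$, and $\pi$ runs through the $\ii$-trails from $\omega_a^\vee$ to $w_0s_a\omega_a^\vee$ in $V(\omega_a^\vee)$.

Let $\mathbf R_a^*=\{f_a^*x-x\mid x\in\N^N\}$. Changing $a$ rescales $\langle\,,\rangle$ by a positive factor, which does not affect the following statement.

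\begin{thm}\label{thm:duality}
For every simple Lie algebra and every reduced word $\ii$ for $w_0$,
\[
\mathbb S_\ii=\{z\in\R^N\mid\langle r,z\rangle\ge0\text{ for all }a\in I\text{ and }r\in\mathbf R_a^*\}.
\]
The facets of $\mathbb S_\ii$ correspond bijectively to the vertices of the polytopes $\conv\mathbf R_a^*$, $a\in I$.
\end{thm}
\begin{proof}
Fix $a$. By \eqref{eq:dual} and Theorem \ref{thm:reineke}(1), $\conv\mathbf R_a^*$ is the convex hull of the vectors $(\rr\gamma)^{\op}$, where $\gamma$ runs through the $a$-trails of $\ii'$.

A representative of $w_0$ conjugates $E_{i^*}$ to a nonzero multiple of $F_i$, and $F_i$ is adjoint to $E_i$ for the contravariant form. Hence $E_{i_N^*}^{c_1}\cdots E_{i_1^*}^{c_N}$ is nonzero from weight $w_0\omega_a$ to weight $s_a\omega_a$ if and only if $E_{i_1}^{c_N}\cdots E_{i_N}^{c_1}$ is nonzero from weight $w_0s_a\omega_a$ to weight $\omega_a$. So $\pi_k=w_0\gamma_{N-k}$ defines a bijection from the $a$-trails of $\ii'$ onto the trails attached to $a$ in \eqref{eq:cone}. By \eqref{eq:rs},
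\[
(\rr\gamma)_{N+1-k}=\tfrac12(\pi_{k-1}+\pi_k,\alpha_{i_k}^\vee).
\]
Thus \eqref{eq:cone} says $\langle(\rr\gamma)^{\op},z\rangle\ge0$, which proves the first claim.

The linear map $r\mapsto\sum_kr_k\beta_k$ sends $\mathbf R_a^*$ to $\alpha_a$. The simple roots are linearly independent, so the cone spanned by all the $\mathbf R_a^*$ is pointed. For the same reason, a nonnegative combination of its generators which lies in $\conv\mathbf R_a^*$ is a convex combination of elements of $\mathbf R_a^*$. The extremal rays of this cone therefore correspond to the vertices of the polytopes. They also correspond to the facets of the polar cone $\mathbb S_\ii$.
\end{proof}

\begin{ex}
In type $B_2$ let $\ii=(2,1,2,1)$, so that $\ii'$ is the word of Example \ref{ex:run}. The vertices of $\conv\mathbf R_2^*$ are $(0,0,1,-2)$, $(0,2,-1,0)$ and $(1,0,0,0)$, and $\mathbf R_1^*=\{(0,0,0,1)\}$. Theorem \ref{thm:duality} gives
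\[
\mathbb S_\ii=\{z\mid z_1\ge0,\ z_2\ge z_3\ge z_4\ge0\}.
\]
The point $(0,1,1,1)\in\mathbb S_\ii$ has negative standard scalar product with $(0,0,1,-2)$. So the conjecture of \cite{GKS1} needs the factors $d_{i_k}$ in the pairing.
\end{ex}

\section{Application 2: The Trail Formula for string data}\label{sec:string}
In type $A$, crystal operators on string data were computed from the Crossing Formula in \cite{GKS2}; see also \cite{GKS3}. We follow the same route, using a theorem of Morier-Genoud. For a dominant weight $\lambda$ of $\g$ we regard $B(\lambda)$ as a subset of $B(\infty)$. We define
\[
(\Lambda z)_k=z_k+\sum_{l>k}(\alpha_{i_l},\alpha_{i_k}^\vee)z_l,\qquad
(\Omega_\lambda z)_k=(\lambda,\alpha_{i_k}^\vee)-(\Lambda z)_k.
\]

\begin{thm}[{\cite[Section 2]{MG}}]\label{thm:mg}
There is a bijection $\eta:B(\lambda)\to B(-w_0\lambda)$ with $\eta f_i=e_i\eta$ for all $i$. If $b\in B(\lambda)$ has $\ii$-string datum $z$, then $\eta(b)$ has $\ii$-Lusztig datum $\Omega_\lambda z$.
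\end{thm}

\begin{thm}\label{thm:string}
For $z\in\R^N$, the $a$-trails which maximize $\langle\rr\gamma,z\rangle$ have a least element $\gamma[z]$. Let $\mathcal F_a=\{\tau_0<\dots<\tau_J\}$, let $z^0$ be the $\ii$-string datum of $b\in B(\infty)$, and put
\[
z^j=z^{j-1}+(\tau_j-\tau_{j-1})\,\sv\gamma[z^{j-1}].
\]
Then $z^J$ is the $\ii$-string datum of $f_ab$.
\end{thm}
\begin{proof}
For $\gamma\in\Gamma_a$ put $\delta_k=w_k^{-1}\omega_a-\gamma_k$. The vector $w_{k-1}^{-1}\omega_a+w_k^{-1}\omega_a$ is orthogonal to $\alpha_{i_k}$. So Lemma \ref{lem:sums} gives
\begin{equation}\label{eq:lambda}
(\Lambda\sv\gamma)_k=\tfrac12(\delta_{k-1}+\delta_k,\alpha_{i_k}^\vee)=(\rr\gamma)_k,\qquad
\sum_k(\sv\gamma)_k\alpha_{i_k}=\delta_0=\alpha_a.
\end{equation}
The definition of $\Lambda$ gives $\langle\Lambda y,z\rangle+\langle y,\Lambda z\rangle=(\sum_ky_k\alpha_{i_k},\sum_kz_k\alpha_{i_k})$. Taking $y=\sv\gamma$, we obtain
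\[
\langle\sv\gamma,\Omega_\lambda z\rangle=\langle\rr\gamma,z\rangle+\Big(\alpha_a,\ \lambda-\sum_kz_k\alpha_{i_k}\Big).
\]
The last term does not depend on $\gamma$. Hence $\gamma[z]$ exists and equals $\gamma_{\Omega_\lambda z}$.

By \eqref{eq:lambda} we have $\Omega_\lambda(z+\tau\sv\gamma)=\Omega_\lambda z-\tau\rr\gamma$. It follows that $\Omega_\lambda z^J=\Theta_{\mathcal F_a}^-(\Omega_\lambda z^0)$. Choose $\lambda$ so large that $b$ and $f_ab$ lie in $B(\lambda)$. By Theorems \ref{thm:main} and \ref{thm:mg}, $\Omega_\lambda z^J$ is the Lusztig datum of $e_a\eta(b)=\eta(f_ab)$. Since $\Omega_\lambda$ is injective, $z^J$ is the string datum of $f_ab$.
\end{proof}

\end{document}
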